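# A short proof of the small data asymptotics for the Vlasov–Nordström system in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the stability theorem of Fajman, Joudioux and Smulevici for the massive Vlasov–Nordström system in dimension three. We correct the commutation vector fields by the solution of a Riccati equation, so that all commutator errors are integrable along characteristics. The derivatives of the distribution function are then bounded pointwise in terms of one transported function. Its velocity average is estimated by averaging the data over Lorentz boosts. Only the two wave energies are bootstrapped. We also remove the loss in the decay of low order derivatives of the density.

## 1. Introduction

We study small solutions of the Vlasov–Nordström system for particles of unit mass,
$$\square\phi=\langle f\rangle:=\int_{\mathbb R^3}f\,\frac{dv}{v^0},\tag{1.1}$$
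$$\mathbf T_\phi f:=\mathbf Tf-\big(\mathbf T(\phi)v^i+\partial_i\phi\big)\partial_{v^i}f=4\,\mathbf T(\phi)f.\tag{1.2}$$
The unknowns are $\phi(t,x)$ and $f(t,x,v)$, with $x,v\in\mathbb R^3$. Here $\square=-\partial_t^2+\Delta$, $v^0=\sqrt{1+|v|^2}$ and $\mathbf T=v^\mu\partial_\mu$.

The model is due to Calogero [C1], who proved global existence for compactly supported distribution functions [C2]. Friedrich [Fr] obtained decay for small, compactly supported data. Fajman, Joudioux and Smulevici [FJS2], building on [FJS1], controlled derivatives of high order for data on a hyperboloid, without support assumptions. Wang [W] later treated rapidly decaying data on $\{t=0\}$ by combining vector fields with Fourier analysis.

### 1.1. The need for modified vector fields

In [FJS2] the wave is small only in energy, so $\partial\phi$ is only known to decay like $t^{-3/2}$ inside the light cone. This allows a particle to drift by $t^{1/2}$ from its free trajectory. Following [S], the commutation fields are corrected to absorb the drift.

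For related systems, Bigorgne [B2, B3] found simpler arguments without such corrections. They use faster decay of the force, which makes the drift logarithmic, and strong velocity weights. Neither is available here. We keep modified vector fields, but work with a family whose commutators are easier to estimate.

### 1.2. The main result

Let $H_\rho=\{t=\sqrt{\rho^2+|x|^2}\}$. We write $\mathscr E_N[\phi](\rho)$ for the wave energy of order $N$ on $H_\rho$, and $E_N[f](\rho)$ for the weighted $L^1$ norm of [FJS2]. Both are defined below. The definition of $E_N$ in [FJS2] is partly schematic, and Remark 4.1 says how we read it.

**Theorem 1.** *Let $N\ge10$. There is $\varepsilon_0>0$ with the following property. If regular data on $H_1$ satisfy*
$$\mathscr E_N[\phi](1)+E_{N+3}[f](1)\le\varepsilon\le\varepsilon_0,$$
*then the maximal solution of (1.1)–(1.2) exists in the whole future of $H_1$. For $\rho\ge1$,*
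$$E_N[f](\rho)\lesssim\varepsilon\rho^{\delta(\varepsilon)},\qquad \mathscr E_N[\phi](\rho)\lesssim\varepsilon\rho^{\delta(\varepsilon)},\qquad \mathscr E_{N-1}[\phi](\rho)\lesssim\varepsilon,$$
*where $\delta(\varepsilon)=(N+1)\varepsilon^{1/8}$. Moreover, $|Z^I\langle f\rangle|\lesssim\varepsilon t^{-3}$ for every product $Z^I$ of at most $N-4$ Poincaré or scaling fields.*

Apart from the last sentence, this is Theorem 1 of [FJS2]. The decay obtained there loses a factor $\rho^{\delta(\varepsilon)}$. As in that paper, the local Cauchy theory is taken as given. We use none of its estimates.

### 1.3. Elements of the proof

#### 1.3.1. Large velocities

We use $s=\rho^2/t$, which is comparable to $t-|x|$, as a time variable on characteristics. Parametrizing them by $t-|x|$ is a known device; see [B3]. Here it makes the estimates uniform in $v$. It also bounds the corrections by $(1+s)^{1/2}$, while a translation acting on $\phi$ gains $(1+s)^{-1}$. The modified fields therefore act on $\phi$ like the usual ones.

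#### 1.3.2. Integrable commutators

We correct along all four translations, as in [B1], and cancel the nonlinear translation terms together with the linear ones. This gives a Riccati equation for the corrections. Riccati equations are used to build commuting fields in a different setting in [VV]. All remaining coefficients are integrable, so no hierarchy of growth rates arises.

#### 1.3.3. One majorant for all derivatives

Grönwall's lemma bounds the derivatives of $f$ by $Gm_N$. The function $G$ is constant on characteristics, and $m_N$ records the high derivatives of $\phi$ along them. For top order estimates along characteristics, compare [LT].

We prove that the velocity average of $G$ decays like $t^{-3}$ by combining the Jacobian argument of Bardos and Degond [BD] with an average over boosts. The Cauchy–Schwarz inequality then replaces the product energies and the $L^2$ decomposition of [FJS2, §§8–9]. The eleven bootstrap assumptions of that paper reduce to two.

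### 1.4. Overview of the paper

Sections 2–4 introduce the notation, the vector fields and the bootstrap assumptions. Sections 5 and 6 give pointwise bounds for the corrections and for $f$. Section 7 proves the decay of velocity averages, and Section 8 closes the bootstrap. Section 9 returns to the vector fields of [FJS2] and bounds $E_N[f]$.

## 2. Preliminaries

### 2.1. The hyperboloidal foliation

We work in $\{\rho\ge1\}$, where $\rho=\sqrt{t^2-|x|^2}$, and parametrize $H_\rho$ by $x$. Implicit constants depend only on $N$. Set
$$s=\frac{\rho^2}{t},\qquad \sigma=1+s,\qquad \theta=s^{-1/2}\sigma^{-1}.$$
Then $s\le\rho\le t$ and $\int_0^\infty\theta\,ds<\infty$, and $s\le1$ on $H_1$. Fix a smooth function $\chi=\chi(s)$ equal to $0$ for $s\le2$ and to $1$ for $s\ge3$.

Let $\mathbb K$ consist of the translations $\partial_\mu$ and the seven homogeneous fields $Z_a$. These are the scaling $Z_0=x^\mu\partial_\mu$, the boosts $Z_i=t\partial_i+x^i\partial_t$, and the rotations. We have
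$$s\partial_t=Z_0-\frac{x^i}tZ_i,\qquad \partial_i=\frac{Z_i}t-\frac{x^i}t\partial_t,\qquad x^i\partial_j-x^j\partial_i=\frac{x^i}tZ_j-\frac{x^j}tZ_i.\tag{2.1}$$

For $h=h(t,x)$, put $[h]_k=\sum_{|I|\le k}|Z^Ih|$, where $Z^I$ runs over the words in $\mathbb K$. Note that $Z_0s=s$, that $Z_is=-sx^i/t$, and that $\partial s$ is a polynomial in $x/t$. It follows that $[h]_k\lesssim h$ for $h=t^{\pm1},\sigma^{\pm1}$, and that $[x/t]_k+[\chi]_k\lesssim1$. By (2.1),
$$\sigma\partial_\mu=\sum_{Z\in\mathbb K}c_\mu^ZZ\quad\text{with }[c^Z_\mu]_k\lesssim1,\qquad\text{hence}\qquad[\partial h]_k\lesssim\sigma^{-1}[h]_{k+1}.\tag{2.2}$$

### 2.2. Estimates for the wave equation

Define
$$|D\psi|^2=\frac{\rho^2}{t^2}|\partial_t\psi|^2+\frac1{t^2}\sum_{i=1}^3|Z_i\psi|^2,\qquad \mathscr E_k[\phi](\rho)=\frac12\sum_{|I|\le k}\int_{H_\rho}|DZ^I\phi|^2dx.$$
This is the flux through $H_\rho$ for the multiplier $\partial_t$. By (2.1),
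$$|Z\psi|\lesssim t|D\psi|\quad(Z\in\mathbb K),\qquad|\partial\psi|\lesssim\frac t\rho|D\psi|.\tag{2.3}$$
We also set $d_k=t^{3/2}\sum_{|I|\le k}|DZ^I\phi|$, and write $\|\cdot\|_\rho$ for the norm of $L^2(H_\rho,dx)$.

**Lemma 2.1.**

1. $\|D\psi\|_\rho\le\|D\psi\|_1+\int_1^\rho\|\square\psi\|_{\rho'}\,d\rho'$.
2. $d_k\lesssim\mathscr E_{k+2}[\phi]^{1/2}$.
3. *Omitting $Z_0$ from $\mathbb K$ changes $\mathscr E_k[\phi](1)$ by at most a constant factor.*

*Proof.* For (1), use the multiplier $\partial_t$ between $H_1$ and $H_\rho$, below $\{t=T\}$. Discard the nonnegative flux through $\{t=T\}$ and let $T\to\infty$. The volume form is $(\rho/t)\,dx\,d\rho$, so the source contributes at most $\int\|D\psi\|_{\rho'}\|\square\psi\|_{\rho'}\,d\rho'$.

For (2), note that $Z_i$ is $t$ times a coordinate derivative on $H_\rho$. Sobolev's inequality on a ball of radius $t/2$ gives $t^{3/2}|h|\lesssim\sum_{|J|\le2}\|Z^Jh\|_\rho$, with boosts only. Apply this to $(\rho/t)\partial_tZ^I\phi$ and $t^{-1}Z_iZ^I\phi$, and use (2.3).

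For (3), eliminate $Z_0$ by (2.1). A nonempty word $Z^I$ becomes a sum of terms $cZ^J$, with $1\le|J|\le|I|$ and $c$ a polynomial in $s$, $x/t$, $1/t$. On $H_1$ we have $|c|+t|Dc|\lesssim1$, and (2.3) concludes. ∎

By (3), the hypothesis of Theorem 1 is the same whether or not the energy includes the scaling.

### 2.3. Characteristics

Set
$$w=\frac v{v^0},\qquad\kappa=(v^0)^{-2}=1-|w|^2,\qquad z=tw-x,\qquad q=t-x\cdot w.$$
Expanding these definitions gives
$$2q=s+t\kappa+\frac{|z|^2}t,\qquad q=s-\frac{x\cdot z}t,\qquad|z|\le2t.\tag{2.4}$$
Let $\mathbf P=v^0\mathbf T_\phi$, and parametrize the characteristics so that $\mathbf P=d/d\tau$. Equation (1.2) says that $\mathbf P(e^{-4\phi}f)=0$. We have $\mathbf Pt=1/\kappa$ and $\mathbf Px=w/\kappa$, and a direct computation gives
$$\mathbf Pw=-\nabla_x\phi-w\,\partial_t\phi,\qquad\mathbf Pz=t\,\mathbf Pw,\qquad\mathbf P\log(e^\phi v^0)=\partial_t\phi,\tag{2.5}$$
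$$\mathbf Ps=1+\frac{|z|^2}{\kappa t^2},\qquad\mathbf P\rho=\frac q{\kappa\rho}\ge\frac\rho{2s}.\tag{2.6}$$
In particular, $d\tau\le ds$ and $d\tau\le2s\,d\rho/\rho$.

The energy flux of a distribution function through $H_\rho$ is its integral against $d\omega_\rho$, where
$$d\omega_\rho=\frac{v^0q}t\,dx\,dv,\qquad n[g]:=\int g\,\frac{v^0q}t\,dv.$$
Since $2q\ge t\kappa$, we have $\langle g\rangle\le2n[g]$ for $g\ge0$.

## 3. The commutation vector fields

### 3.1. First order commutator formula

For a Killing field $Z$, let $\widehat Z=Z+v^\mu(\partial_\mu Z^i)\partial_{v^i}$ be its complete lift, and put $\widehat Z_0=Z_0$. Following [FJS2], set
$$\mathbf W=v^i\partial_{v^i},\qquad\mathbf Z=\widehat Z-Z(\phi)\mathbf W\quad(Z\in\mathbb K).$$
For $Z=\partial_\mu$, this field is the generalized translation $\mathbf e_\mu$. For a boost, $\mathbf Z_i=t\mathbf e_i+x^i\mathbf e_0+v^0\partial_{v^i}$.

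**Lemma 3.1.** *For every $Z\in\mathbb K$,*
$$[\mathbf P,\mathbf Z]=\lambda_Z\mathbf P+\beta_Z^i\mathbf Z_i+\gamma_Z^\mu\mathbf e_\mu,\tag{3.1}$$
*where*
$$\beta^i_Z=\partial_iZ\phi+2Z\phi\,\partial_i\phi,\qquad\gamma_Z^i=-t\beta^i_Z,\qquad\gamma^0_Z=-x\cdot\beta_Z-Z\phi,$$
*and $\lambda_Z=c_Z-\widehat Z\log v^0+(1+|w|^2)Z\phi$. The constant $c_Z$ is $1$ for the scaling and $0$ otherwise.*

*Proof.* Put $\psi=Z\phi$. The field $\mathbf T(\phi)\mathbf W+\partial_i\phi\,\partial_{v^i}$ is the projection of the spacetime gradient of $\phi$ onto the mass shell, so it is covariant under isometries. Under scaling it has the same homogeneity as $\mathbf T$. Hence
$$[\mathbf T_\phi,\widehat Z]=c_Z\mathbf T_\phi+\mathbf T(\psi)\mathbf W+\partial_i\psi\,\partial_{v^i}.$$
Next, $\mathbf T_\phi=v^\mu\mathbf e_\mu-\partial_i\phi\,\partial_{v^i}$, $[\mathbf W,\mathbf e_\mu]=0$ and $\mathbf Wv^0=v^0-1/v^0$. Thus
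$$[\mathbf W,\mathbf T_\phi]=\mathbf T_\phi-\frac1{v^0}\mathbf e_0+2\partial_i\phi\,\partial_{v^i}.$$
Together these give $[\mathbf T_\phi,\mathbf Z]=(c_Z+\psi)\mathbf T_\phi+\beta_Z^i\partial_{v^i}-\psi\,\mathbf e_0/v^0$. Finally, use $[\mathbf P,\mathbf Z]=v^0[\mathbf T_\phi,\mathbf Z]-(\mathbf Z\log v^0)\mathbf P$ and $v^0\partial_{v^i}=\mathbf Z_i-t\mathbf e_i-x^i\mathbf e_0$. ∎

On $\lambda,\beta,\gamma$, a subscript $a$ stands for $Z_a$ and a Greek subscript for a translation. Note that $\beta$ and $\gamma$ depend only on $(t,x)$.

### 3.2. The fields that define the norm

The modified fields of [FJS2] are $\widetilde{\mathbf Y}_a=\mathbf Z_a+\widetilde\Phi_a^i\mathbf X_i$, with $\mathbf X_i=\mathbf e_i+w^i\mathbf e_0$. To find their coefficients, one rewrites the part of (3.1) that is linear in $\phi$ using
$$\sigma\mathbf e_0=\mathbf e_0+\mathbf Z_0-\frac{x^i}t(t\mathbf e_i+x^i\mathbf e_0),\qquad t\mathbf e_i+x^i\mathbf e_0=t\mathbf X_i-z^i\mathbf e_0,$$
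and cancels the resulting multiples of $\mathbf X_i$. This gives
$$\mathbf P\widetilde\Phi_a^i=\widetilde\chi\Big(t\,\partial_iZ_a\phi-\frac{x^i}\sigma Z_a\phi\Big)\tag{3.2}$$
with $\widetilde\chi=1$. The data are trivial: $\widetilde\Phi$ vanishes on $H_1$ together with its derivatives. We also allow $\widetilde\chi=\chi$, for which this can always be achieved.

### 3.3. The fields used in the proof

Set $\mathbf Y_a=\mathbf Z_a+\Phi_a^\mu\mathbf e_\mu$ and
$$B_a^i=\beta_a^i+\Phi_a^\mu\beta_\mu^i,\qquad\Gamma_a^\nu=\gamma_a^\nu+\Phi_a^\mu\gamma_\mu^\nu-B_a^i\Phi_i^\nu.$$
We define $\Phi$ by the Riccati equation
$$\mathbf P\Phi_a^\nu=-\chi\,\Gamma_a^\nu,\qquad\Phi|_{H_1}=0.\tag{3.3}$$
Since $s$ increases along characteristics, $\Phi=0$ on $\{s\le2\}$, a neighbourhood of $H_1$. Proposition 5.2 shows that $\Phi$ does not blow up. Lemma 3.1 gives the exact identities
$$\begin{aligned}[\mathbf P,\mathbf Y_a]&=(\lambda_a+\Phi_a^\mu\lambda_\mu)\mathbf P+B_a^i\mathbf Y_i+(1-\chi)\Gamma_a^\nu\mathbf e_\nu,\\ [\mathbf P,\mathbf e_\mu]&=\lambda_\mu\mathbf P+\beta_\mu^i\mathbf Y_i+(\gamma_\mu^\nu-\beta_\mu^i\Phi_i^\nu)\mathbf e_\nu.\end{aligned}\tag{3.4}$$

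We write $K$ for any of the fields $\mathbf Y_a,\mathbf e_\mu$, and $K^I$ for a word in them. The number of letters $\mathbf Y$ in the word is $A(I)$. Replacing each $\mathbf Y_a$ by $\widetilde{\mathbf Y}_a$ gives the word $\widetilde K^I$. On $H_1$ we have $\widetilde K^If=K^If$.

## 4. Norms and bootstrap assumptions

### 4.1. The norm of the distribution function

Define
$$E_N[f](\rho)=\sum_{|I|\le N}\int\Big(1+\frac{|z|}{\sqrt\rho}\Big)^{C(I)}|\widetilde K^If|\,d\omega_\rho,\qquad C(I)=\begin{cases}2N+6-A(I),&|I|\le N/2,\\ N+3-A(I),&|I|>N/2.\end{cases}$$

**Remark 4.1.** This is the norm of [FJS2, §5.1], with three points made precise.

- The weights are read with absolute values, and the signs in (3.2) are those that produce the intended cancellation.
- The functions $t-|x|$ and $x/(t+|x|)$ are treated there as smooth symbols, although they are not smooth at $x=0$. We use $s$ and $x/t$ in their place.
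- In [FJS2, §8], the initial values of the derivatives of $\widetilde\Phi$ are taken to be trivial. For $\widetilde\chi=1$ this restricts the data, while for $\widetilde\chi=\chi$ it holds for all data. Theorem 1 covers both cases. It makes no claim about coefficients whose transversal derivatives on $H_1$ are uncontrolled.

The coefficients $\widetilde\Phi$ play no further role until Section 9.

### 4.2. Set-up

We use the local theory as in [FJS2, §5.2]. The maximal regular solution exists on a slab in $\rho$, its norms are continuous, and it extends as long as they stay bounded. The system only involves derivatives of $\phi$, so we normalize $\phi(1,0)=0$.

Put $\eta=\varepsilon^{1/4}$. We assume that, on an interval $1\le\rho<\rho_*$,
$$\mathscr E_{N-1}[\phi]\le4\varepsilon,\qquad\mathscr E_N[\phi]\le4\varepsilon\rho^{2\eta}.\tag{4.1}$$
All estimates below hold on this slab, for $\varepsilon$ small. By Lemma 2.1, $d_{N-3}\lesssim\eta$.

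Integrals along a characteristic run from its initial point on $H_1$ to the current point. Let $\zeta$ be the value of $1+|z|$ at the initial point. Thus $\zeta$ is constant on characteristics and $1\le\zeta\le3t$. By (2.4), $t\kappa\le2q\le2\zeta$ on $H_1$.

**Lemma 4.2.** *We have $|\phi|\lesssim\eta$. Each characteristic meets each $H_\rho$ once. Along it, $v^0$ stays comparable to its initial value, and $1+|z|/\sqrt\rho\lesssim\zeta$. The flow carries $d\omega_1$ to a measure comparable to $d\omega_\rho$.*

*Proof.* To bound $\phi$, integrate $|D\phi|\lesssim\eta t^{-3/2}$ along the axis $x=0$ and then radially on $H_\rho$.

By (2.3), $|\partial\phi|\lesssim\eta t^{-1}s^{-1/2}\lesssim\eta\theta$. Integrating (2.5) with $d\tau\le ds$ gives the claim on $v^0$, and $|z|\lesssim\zeta+s^{1/2}\le\zeta+\rho^{1/2}$. The claim on $H_\rho$ follows from $d\rho/dt\ge\kappa/2$.

In the variables $x$ and $p=e^\phi v$, the flow in $t$ has Hamiltonian $\sqrt{e^{2\phi}+|p|^2}$. By Liouville's theorem it preserves the flux measure $(q/t)\,dx\,dp=e^{3\phi}(v^0)^{-1}d\omega_\rho$. ∎

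### 4.3. Bounds on the coefficients

High derivatives of $\phi$ are not bounded pointwise by (4.1). To keep track of them, define on each characteristic
$$M=d_N|_{\rho=1}+\int d_N\frac{d\rho}\rho,\qquad m_k=\begin{cases}1,&k\le N-4,\\1+\eta^{-1}(M+d_N),&k\ge N-3.\end{cases}$$
The initial value of $m_k$ is at most twice any later value. Moreover,
$$d_{k+1}\lesssim\eta\,m_k\quad(k\le N-1),\qquad m_jm_k=m_{\max(j,k)}\quad(j+k\le N+1).\tag{4.2}$$
The second property holds because $2(N-3)>N+1$. We use it whenever we apply Leibniz's rule.

**Lemma 4.3.** *For $k\le N-1$,*
$$[Z\phi]_k\lesssim\eta t^{-1/2}m_k,\qquad[\partial\phi]_{k+1}\lesssim\eta t^{-1}s^{-1/2}m_k,\qquad[\partial\phi]_k\lesssim\eta\sigma^{-1}m_k,$$
$$t[\beta_a]_k+[\gamma_a]_k\lesssim\eta\,\sigma\theta\,m_k,\qquad t[\beta_\mu]_k+[\gamma_\mu]_k\lesssim\eta\,\theta\,m_k.$$

*Proof.* The first two bounds follow from (2.3) and (4.2), since $[Z,\partial]$ is a combination of translations. Applying (2.2) to $\phi$ gives the third. Applying it to $\partial\phi$ gives $[\partial^2\phi]_k\lesssim\eta t^{-1}\theta m_k$. Insert these bounds in the formulas of Lemma 3.1, and use $s\le t$ and $\sigma\le2t$. ∎

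**Lemma 4.4.** *Put $\mathcal I_0=1$, $\mathcal I_{1/2}=\log(1+\sigma)$ and $\mathcal I_1=\sigma^{1/2}$. If $\Lambda\ge0$ is nondecreasing along characteristics and $r\in\{0,\frac12,1\}$, then*
$$\int\Lambda\,\sigma^r\theta\,m_k\,d\tau\lesssim\Lambda\,\mathcal I_r\,m_k.$$

*Proof.* Since $d\tau\le ds$, we have $\int\sigma^r\theta\,d\tau\lesssim\mathcal I_r$. This handles the nondecreasing part of $m_k$. For the term $d_N$, use $\sigma^r\theta\,d\tau\le2\sigma^{r-1/2}d\rho/\rho\lesssim\mathcal I_r\,d\rho/\rho$ and the definition of $M$. ∎

## 5. Estimates for the coefficients $\Phi$

For a function $g(t,x,v)$, set $|g|_k=\sum_{|I|\le k}|K^Ig|$. We write
$$g\prec\Lambda\quad\text{if}\quad|g|_k\lesssim\Lambda m_k\ \text{ for all }k\le N-1.$$
By (4.2), such bounds can be multiplied.

**Lemma 5.1.** *Let $k\le N$, and suppose that $|\Phi|_j\lesssim\eta\sigma^{1/2}m_j$ for $j<k$.*

1. *If $h=h(t,x)$, then $|h|_k\lesssim\sum_{j\le k}m_{k-j}[h]_j$. Also $|w|_k\lesssim m_k$.*
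2. *Write (3.4) as $[\mathbf P,K]=\lambda_K\mathbf P+\sum c_K^{K'}K'$. Then $|\lambda_K|_j\lesssim m_j$ and $|c_K^{K'}|_j\lesssim\theta m_j$ for $j<k$. The last bound gains a factor $1/t$ when $K=\mathbf e$ and $K'=\mathbf Y$.*
3. *For any $g$ and $|I|\le k$,*
$$|\mathbf PK^Ig|\lesssim\sum_{j\le k}m_{k-j}\big(|\mathbf Pg|_j+\theta|g|_j\big).$$

*Proof.* (1) We have $\mathbf e_\mu h=\partial_\mu h$ and $\mathbf Y_ah=Z_ah+\Phi_a^\mu\partial_\mu h$. Hence $K^Ih$ is a sum of terms
$$K^{I_1}\Phi\cdots K^{I_r}\Phi\;Z^Jh,\qquad|I_1|+\dots+|I_r|+|J|=|I|,$$
where $Z^J$ contains at least $r$ translations. Moving the translations to the left and using (2.2) gives $|Z^Jh|\lesssim\sigma^{-r}[h]_{|J|}$. This proves the first bound, and in particular $|\phi|_k\lesssim m_k$. The bound on $w$ follows by induction from $Kw=\widehat Zw-K(\phi)(1-|w|^2)w$, since $\widehat Zw$ is a polynomial in $w$.

(2) By (1) and Lemma 4.3, $t|B|_j+|\Gamma|_j\lesssim\eta\sigma\theta m_j$ and $|\lambda_\mu|_j\lesssim\sigma^{-1}m_j$ for $j<k$. The claims now follow from (3.4), because $\sigma\le2t$, and $\sigma\le4$ on the support of $1-\chi$.

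(3) Moving $\mathbf P$ to the right, one letter at a time, gives
$$\mathbf PK_1\cdots K_l=\prod_{i\le l}(K_i+\lambda_{K_i})\,\mathbf P+\sum_{j,K'}\prod_{i<j}(K_i+\lambda_{K_i})\;c_{K_j}^{K'}K'K_{j+1}\cdots K_l.\tag{5.1}$$
At most $l-1$ derivatives fall on a coefficient, so (2) applies. ∎

**Proposition 5.2.** *We have $\Phi\prec\eta\sigma^{1/2}$, and $|\mathbf e_\mu\Phi|_k\lesssim m_{k+1}$ for $k\le N-2$.*

*Proof.* As long as $|\Phi|\le\sigma^{1/2}$ on a characteristic, Lemma 4.3 gives $|\Gamma|\lesssim\eta s^{-1/2}$, and so $|\Phi|\lesssim\eta s^{1/2}$. By continuity, $\Phi$ exists and obeys this bound on the whole slab.

Let $1\le k\le N-1$, and assume the bound at orders below $k$. If $k$ derivatives fall on a single factor $\Phi$ in $\chi\Gamma$, its coefficient is $\gamma_\mu$, $\beta_a$ or $\beta_\mu\Phi$. Each of these is $O(\theta)$. All other terms are controlled by the induction hypothesis and Lemma 5.1(1). Thus Lemma 5.1(3) gives
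$$|\mathbf PK^I\Phi|\lesssim\theta|\Phi|_k+\eta\sigma\theta m_k,\qquad|I|\le k.$$
The initial values vanish. Grönwall's lemma and Lemma 4.4 yield $|\Phi|_k\lesssim\eta\sigma^{1/2}m_k$.

For the second claim, (3.3) and (3.4) give
$$\mathbf P\mathbf e_\mu\Phi=-(\mathbf e_\mu+\lambda_\mu)(\chi\Gamma)+\beta^i_\mu\mathbf Y_i\Phi+(\gamma_\mu^\nu-\beta_\mu^i\Phi_i^\nu)\mathbf e_\nu\Phi.$$
Here $\chi\Gamma$ is a polynomial in $\Phi$ with coefficients depending on $(t,x)$. When $\mathbf e_\mu$ falls on a coefficient, it gains $\sigma^{-1}$ by (2.2). Also $\lambda_\mu\prec\sigma^{-1}$ and $\beta_\mu\prec\theta/t$. Therefore the vector $U=(\mathbf e_\mu\Phi_a^\nu)$ solves
$$\mathbf PU=cU+h,\qquad c\prec\theta,\qquad|h|_k\lesssim\theta m_{k+1}\quad(k\le N-2).$$
By induction on $k$, Lemma 5.1(3) gives $|\mathbf PK^IU|\lesssim\theta|U|_k+\theta m_{k+1}$ for $|I|\le k$. We conclude as before. ∎

From now on, Lemma 5.1 applies for all $k\le N$.

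## 6. Pointwise estimates for the distribution function

Set $|g|_k^*=\sum_{|I|\le k}\zeta^{-A(I)}|K^Ig|$. Let $G_k$ be the value of $|f|_k^*$ at the initial point of the characteristic, and put $G=\zeta^{N+3}G_N$. The hypothesis on the data and Lemma 4.2 give
$$\int\big(G+\zeta^{2N+6}G_{\lfloor N/2\rfloor}\big)\,d\omega_\rho\lesssim\varepsilon.\tag{6.1}$$

**Proposition 6.1.** *For $k\le N$, we have $|f|_k^*\lesssim G_km_k$. In particular, $|f|_k\lesssim Gm_k$.*

*Proof.* Let $F=e^{-4\phi}f$, so that $\mathbf PF=0$. By Lemmas 4.3 and 5.1(1), $|e^{\pm4\phi}|_k\lesssim m_k$ for $k\le N$. It therefore suffices to prove the bound for $F$, and this bound holds on $H_1$.

Apply (5.1) to $F$. Every resulting word $K^J$ arises from $K^I$ by deleting some letters and replacing one letter by $K'$. Thus $A(J)\le A(I)$, unless an $\mathbf e$ is replaced by a $\mathbf Y$. In that case $A(J)\le A(I)+1$, and the coefficient gains $1/t\lesssim1/\zeta$. Hence, for $|I|\le k$,
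$$\big|\mathbf P(\zeta^{-A(I)}K^IF)\big|\lesssim\theta|F|_k^*+\theta\sum_{j<k}m_{k-j}|F|_j^*.$$
Induction on $k$, Grönwall's lemma and Lemma 4.4 finish the proof. ∎

## 7. Decay of velocity averages

This section uses the three additional derivatives of the data.

**Proposition 7.1.** $n[G]\lesssim\varepsilon t^{-3}$.

### 7.1. Boosting the data

Let the Lorentz group act on $H_1\times\mathbb R^3$ through its usual action on $(t,x)$ and on the unit vector $(\sqrt{1+|p|^2},p)$, where $p=e^\phi v$. Denote the generators by $\check Z$. For a rotation, $\check Z=\mathbf Z$. For a boost,
$$\check Z_i=\mathbf Z_i+\kappa b\,v^0\partial_{v^i}=(1+\kappa b)\mathbf Z_i-b\,t\kappa\Big(\mathbf e_i+\frac{x^i}t\mathbf e_0\Big),\tag{7.1}$$
where $1+\kappa b=\sqrt{1+\kappa(e^{-2\phi}-1)}$. The function $b$ is smooth in $(\phi,\kappa)$, up to $\kappa=0$, and $b=O(\eta)$. Let $\varphi_i^u$ be the flow of $\check Z_i$.

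**Lemma 7.2.** *For $|u|\le1$, the maps $\varphi_i^u$ change $\zeta$ and $d\omega_1$ by bounded factors. If $|I|\le N$ and $\check Z^J$ is a word of at most three boosts, then*
$$\int\zeta^{N+3-A(I)}|\check Z^JK^If|\,d\omega_1\lesssim\varepsilon.$$

*Proof.* The measure $d\omega_1$ is $(v^0)^2q$ times $dx\,dv/(tv^0)$, and the latter is invariant under $\widehat Z_i$. We compute
$$\widehat Z_iv^0=w^iv^0,\qquad\widehat Z_iq=-w^iq,\qquad\widehat Z_iz=-z^iw.$$
The difference $\check Z_i-\widehat Z_i=-Z_i(\phi)\mathbf W+\kappa b\,v^0\partial_{v^i}$ has bounded divergence. It changes $\log v^0$ at rate $O(1)$ and $w$ at rate $O(\kappa)$. It thus changes $q$ and $z$ at rate $O(t\kappa)$. Since $t\kappa\le2q\le2\zeta$, the first claim follows.

By (7.1), $\check Z_i=O(1)\mathbf Y_i+O(\zeta)\mathbf e$ on $H_1$. The coefficients keep these sizes after one or two applications of the $\check Z_j$. Hence $|\check Z^Jg|\lesssim\sum_{|J'|\le3}\zeta^{3-A(J')}|K^{J'}g|$. The resulting exponent $N+6-A(I)-A(J')$ is at most the one in $E_{N+3}[f](1)$. ∎

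### 7.2. Variation of the characteristics

Fix $\rho$. For $y\in H_1\times\mathbb R^3$, let $\Pi(y)\in\mathbb R^3$ be the position at which the characteristic from $y$ meets $H_\rho$. The next lemma says that $\Pi$ almost commutes with Lorentz transformations.

**Lemma 7.3.** *Let $Z=j_0^aZ_a$ be a constant combination of boosts and rotations, with $|j_0|\le2$. Then $\check Z\Pi=Zx+O(\eta t)$, where the right side is evaluated at the point $\Pi$ of $H_\rho$.*

*Proof.* Along the characteristic, consider $\xi=j^a\mathbf Z_a+k^\mu\mathbf e_\mu$ with initial value $\check Z$. By (7.1), $j=j_0+O(\eta)$ and $k=O(\eta t\kappa)$ initially. Put
$$\beta=j^a\beta_a+k^\mu\beta_\mu,\qquad\psi=j^aZ_a\phi+k^\mu\partial_\mu\phi,\qquad\vec k=(k^1,k^2,k^3).$$
Keep the rotation coefficients constant, and solve the linear system
$$\mathbf Pj^i=-\beta^i,\qquad\mathbf P\vec k=t\beta,\qquad\mathbf Pk^0=x\cdot\beta+\psi.$$
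By Lemma 3.1, $[\mathbf P,\xi]$ is a multiple of $\mathbf P$. So $\xi$ is the image of $\check Z$ under the flow, modulo $\mathbf P$.

Let $\kappa_0$ be the initial value of $\kappa$, and put $\Lambda=s^{1/2}+t\kappa_0\le2t$. As long as $|j|\le3$ and $|k|\le\Lambda$, Lemma 4.3 gives
$$t|\beta|+|\psi|\lesssim\eta\theta(\sigma+\Lambda),\qquad|\psi|\lesssim\eta(1+\theta\Lambda).$$
In particular $|\beta|\lesssim\eta\theta$. Since $\Lambda$ increases, integration and continuity yield
$$|j-j_0|\lesssim\eta,\qquad|k|\lesssim\eta(s^{1/2}+t\kappa).\tag{7.2}$$

We need a better bound for $\ell=k^0-w\cdot\vec k$. It satisfies
$$|\mathbf P\ell|=\big|\psi-z\cdot\beta-\vec k\cdot\mathbf Pw\big|\lesssim\eta\Big(1+\theta\,t\kappa+\frac{|z|}{t\,s^{1/2}}\Big).$$
By (2.6), $(|z|/t)\,d\tau\le\kappa^{1/2}ds$. Integrating and using (2.4), we get
$$|\ell|\lesssim\eta\big(s+t\kappa+\sqrt{\kappa s}\big)\lesssim\eta q.$$

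The spacetime part of $\xi$ is $j^aZ_a+k^\mu\partial_\mu$. It becomes tangent to $H_\rho$ after we subtract $\nu(\partial_t+w\cdot\nabla_x)$, where
$$q\nu=tk^0-x\cdot\vec k=t\ell+z\cdot\vec k.$$
By (7.2) and (2.4), $|z||k|\lesssim\eta(|z|s^{1/2}+t^2\kappa)\lesssim\eta tq$. Thus $|\nu|+|k|\lesssim\eta t$, which proves the lemma. ∎

### 7.3. Proof of Proposition 7.1

Let $c>0$ be a small constant. For $u\in Q=[-c,c]^3$, put $\varphi^u=\varphi_1^{u_1}\circ\varphi_2^{u_2}\circ\varphi_3^{u_3}$. Fix $y$, and let $(t(u),x(u))$ be the point of $H_\rho$ with $x(u)=\Pi(\varphi^uy)$.

Because we have a group action, $\partial_{u_i}(\varphi^uy)$ is the value of a generator $\check Z$ with $Z=Z_i+O(c)$. Lemma 7.3 gives
$$\partial_ux=t(u)\big(\mathrm{Id}+O(c+\eta)\big).$$
In particular $|\partial_u\log t|\lesssim1$, so the same formula holds with $t(0)$ in place of $t(u)$. Since $Q$ is convex, $u\mapsto x(u)$ is injective, with Jacobian comparable to $t^3$. For every $h\ge0$ on $H_\rho$ we obtain
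$$\sup_y\int_Qh(\Pi(\varphi^uy))\,du\lesssim\int_{H_\rho}h\,t^{-3}dx.\tag{7.3}$$

The fundamental theorem of calculus gives $|g|\lesssim\int_{-c}^c(|g|+|\check Z_ig|)\circ\varphi_i^{-u}\,du$. Let $d\omega'=\zeta^{N+3-A(I)}d\omega_1$. Changing variables with Lemma 7.2, we find for every $U\ge0$
$$\int U|g|\,d\omega'\lesssim\int\Big(\int_{-c}^cU\circ\varphi_i^u\,du\Big)\big(|g|+|\check Z_ig|\big)\,d\omega'.$$
Start from $U=h\circ\Pi$ and $g=K^If$, and apply this for $i=1,2,3$ in turn. Then use (7.3) and Lemma 7.2, and sum over $|I|\le N$. With Lemma 4.2, this gives
$$\int_{H_\rho}h\,n[G]\,dx\lesssim\int(h\circ\Pi)\,G\,d\omega_1\lesssim\varepsilon\int_{H_\rho}h\,t^{-3}dx.$$
As $h$ is arbitrary, the bound holds almost everywhere, and then everywhere by Fatou's lemma. ∎

**Corollary 7.4.** $\int Gm_N^2\,d\omega_\rho\lesssim\varepsilon\rho^{2\eta}$.

*Proof.* By Proposition 7.1 and (4.1),
$$\int Gd_N^2\,d\omega_\rho=\int_{H_\rho}n[G]\,d_N^2\,dx\lesssim\varepsilon\,\mathscr E_N[\phi]\lesssim\varepsilon^2\rho^{2\eta}.$$
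The measures $G\,d\omega_\rho$ are comparable under the flow. Minkowski's inequality therefore bounds the norm of $M$ in $L^2(G\,d\omega_\rho)$ by a constant times $\varepsilon\eta^{-1}\rho^\eta$. Now use (6.1) and $\varepsilon\eta^{-2}=\varepsilon^{1/2}$. ∎

## 8. Energy estimates for the wave equation

### 8.1. Commutation formula

**Lemma 8.1.** *For each $Z\in\mathbb K$, there are operators $\mathcal N_Z$ and $\mathcal L_Z$ of the form $\sum c^KK+c$ such that*
$$Z\langle g\rangle=\langle\mathcal N_Zg\rangle=\langle\mathcal L_Zg\rangle.$$
*The coefficients of $\mathcal N_Z$ are $\prec\sigma^{1/2}$. Those of $\mathcal L_Z$ satisfy $|\cdot|_k\lesssim m_{k+1}$ for $k\le N-2$.*

*Proof.* Integration by parts in $v$ gives $Z\langle g\rangle=\langle\widehat Zg\rangle$ and $\langle\mathbf Wg\rangle=-\langle(2+\kappa)g\rangle$. So we may take $\mathcal N_Z=\mathbf Z-(2+\kappa)Z\phi$, where $\mathbf Z_a=\mathbf Y_a-\Phi_a^\mu\mathbf e_\mu$.

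For a translation, let $\mathcal L_Z=\mathcal N_Z$. For a homogeneous field,
$$\mathcal N_{Z_a}g=\mathbf Y_ag+\big(\mathbf e_\mu\Phi_a^\mu-(2+\kappa)\mathbf Y_a\phi\big)g-\mathcal N_{\partial_\mu}(\Phi_a^\mu g).$$
By (2.2), $\mathcal N_{\partial_\mu}(\Phi_a^\mu g)$ has the same velocity average as $\sigma^{-1}\sum_Zc_\mu^Z\mathcal N_Z(\Phi_a^\mu g)$. This replacement defines $\mathcal L_{Z_a}$. The factor $\sigma^{-1}$ absorbs the two factors $\sigma^{1/2}$, and Proposition 5.2 gives the bounds. ∎

Below, these identities are used in the sense of distributions. The integrands are integrable by Corollary 7.4, which justifies the integrations by parts.

### 8.2. Estimates for the source

**Proposition 8.2.** *We have $|Z^I\langle f\rangle|\lesssim\langle Gm_{|I|}\rangle$ for $|I|\le N-1$, and $|Z^I\langle f\rangle|\lesssim\sigma^{1/2}\langle Gm_N\rangle$ for $|I|=N$.*

*Proof.* Suppose that $|g|_j\lesssim\Lambda m_{j+l}$ for $j\le k$, where $k\le N-1$ and $k+l\le N$. Then Lemma 8.1 and (4.2) give $|\mathcal L_Zg|_j\lesssim\Lambda m_{j+l+1}$ for $j\le k-1$.

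We iterate this from $k=N-1$, using Proposition 6.1. For the first claim, start with $g=f$, $l=0$ and $\Lambda=G$. For the second, start with $g=\mathcal N_Zf$, $l=1$ and $\Lambda=\sigma^{1/2}G$. ∎

### 8.3. Improving the bootstrap assumptions

The Cauchy–Schwarz inequality in $v$, Proposition 7.1 and Corollary 7.4 give
$$\|\langle Gm_N\rangle\|_\rho^2\lesssim\sup_{H_\rho}n[G]\int Gm_N^2\,d\omega_\rho\lesssim\varepsilon^2\rho^{2\eta-3}.$$
Now $\square Z^I\phi$ is a combination of the $Z^J\langle f\rangle$ with $|J|\le|I|$, and $\sigma\le2\rho$. Hence Lemma 2.1(1) yields
$$\mathscr E_{N-1}[\phi]^{1/2}\le\varepsilon^{1/2}+C\varepsilon\int_1^\rho r^{\eta-3/2}\,dr\le\varepsilon^{1/2}+C'\varepsilon,$$
$$\mathscr E_N[\phi]^{1/2}\le\varepsilon^{1/2}+C\varepsilon\int_1^\rho r^{\eta-1}\,dr\le\varepsilon^{1/2}+C\varepsilon^{3/4}\rho^\eta.$$
For small $\varepsilon$ this improves (4.1). Thus (4.1) holds on the whole interval of existence.

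## 9. $L^1$-estimates for the distribution function

It remains to express $\widetilde{\mathbf Y}$ through $\mathbf Y$ and $\mathbf e$. Put $L=\log(1+\sigma)$.

**Lemma 9.1.** *We have $\widetilde{\mathbf Y}_a=\mathbf Y_a+c_a\mathbf Y_0+c_a^\mu\mathbf e_\mu$, with $c_a\prec1$ and $c_a^\mu\prec\eta\zeta L^2$.*

*Proof.* Let $\Lambda$ and $r$ be as in Lemma 4.4, and suppose that $g\prec\Lambda$ on $H_1$. Induction on the order, using Lemma 5.1(3), Grönwall's lemma and Lemma 4.4, shows that
$$\mathbf Pg\prec\Lambda\sigma^r\theta\quad\Longrightarrow\quad g\prec\Lambda\,\mathcal I_r.\tag{9.1}$$

We first apply this to $z$. We have $\mathbf Zz=\widehat Zz-Z(\phi)\,t\kappa w$, where $\widehat Zz$ is affine in $z$ with coefficients polynomial in $w$. Also $\mathbf Z\log(t\kappa)\prec1$. Hence $z\prec1+|z|+t\kappa\lesssim\zeta$ on $H_1$. Since $\mathbf Pz\prec\sigma\theta$, we get $z\prec\zeta\sigma^{1/2}$.

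Next, the right side of (3.2) is $\prec\eta t^{1/2}\sigma^{1/2}\theta$. So $\widetilde\Phi\prec\eta t^{1/2}L$.

Fix $a$ and drop it from the notation. Put
$$\psi=Z_a\phi,\qquad\Xi=w\cdot\widetilde\Phi-\Phi^0,\qquad\Psi^i=\widetilde\Phi^i-\Phi^i-\Xi w^i.$$
Since $t(\mathbf e_0+w^i\mathbf e_i)=\mathbf Z_0+z^i\mathbf e_i$,
$$\widetilde{\mathbf Y}_a-\mathbf Y_a=\frac\Xi t\big(\mathbf Y_0-\Phi_0^\mu\mathbf e_\mu+z^i\mathbf e_i\big)+\Psi^i\mathbf e_i.$$
As $\Xi/t\prec\eta t^{-1/2}L$, it only remains to prove that $\Psi\prec\eta\zeta L^2$.

Let $h=t\nabla_x\psi-(x\cdot\nabla_x\psi+\psi)w$. From (3.2), (3.3) and (2.4),
$$\mathbf P\Psi=(\widetilde\chi-\chi)h+\widetilde\chi\Big[\frac\psi\sigma\Big(z+\Big(1+\frac{x\cdot z}t\Big)w\Big)-(z\cdot\nabla_x\psi)w\Big]+R.$$
The remainder $R$ collects the nonlinear terms of $\Gamma$ and the terms where $\mathbf P$ falls on $w$. Up to factors $\prec1$, these are
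$$t\psi\,\partial\phi,\qquad\Phi\gamma_\mu,\qquad B\Phi,\qquad\widetilde\Phi\,\mathbf Pw,\qquad\Phi\,\mathbf Pw.$$
By Lemma 4.3 and $\sigma\le2t$, each is $\prec\eta L\sigma^{1/2}\theta$, and the square bracket is $\prec\eta\zeta\sigma^{1/2}\theta$. The first term is supported in $\{s\le3\}$ and is $\prec\eta\theta$. Now apply (9.1) with $\Lambda=\eta\zeta L$ and $r=1/2$. ∎

**End of the proof of Theorem 1.** Insert Lemma 9.1 into a word $\widetilde K^I$ of length $k\le N$, and expand by Leibniz's rule. At most $N-1$ derivatives fall on a coefficient. A term with $r$ factors coming from the $c_a^\mu$ contains a word $K^Jf$ with $A(J)\le A(I)-r$. Since $1+\eta L^2\lesssim\rho^{\sqrt\eta}$, Proposition 6.1 gives
$$\zeta^{-A(I)}|\widetilde K^If|\lesssim\rho^{N\sqrt\eta}\sum_{j\le k}m_{k-j}|f|_j^*\lesssim\rho^{N\sqrt\eta}\,G_km_k.$$
Recall that $1+|z|/\sqrt\rho\lesssim\zeta$, and that $m_k=1$ for $k\le N/2$. By (6.1), Corollary 7.4 and $m_N\ge1$,
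$$E_N[f](\rho)\lesssim\rho^{N\sqrt\eta}\int\big(Gm_N+\zeta^{2N+6}G_{\lfloor N/2\rfloor}\big)\,d\omega_\rho\lesssim\varepsilon\rho^{N\sqrt\eta+2\eta}\le\varepsilon\rho^{\delta(\varepsilon)}.$$
Together with (4.1), this bounds all the norms on every finite interval of existence. The solution is therefore global and satisfies the three stated estimates. The last assertion of the theorem follows from Propositions 8.2 and 7.1, since $m_k=1$ for $k\le N-4$. ∎
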